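# Exact generation of superfluid circulation of any winding number in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show analytically that a smooth, bounded, time-dependent optical potential can take a two-dimensional Bose-Einstein condensate from its ground state to a pinned circulation state of any chosen winding number, with fidelity exactly one. The result holds for the full Gross-Pitaevskii equation at any interaction strength, and no sound or stray vortex is left behind. Around hard obstacles of any number and shape, the winding numbers can be set independently and in any prescribed time. With penetrable laser beams, every stationary vortex state is reached exactly in finite time, as are clusters of free vortices with chosen positions and charges. For rings we also derive a lattice pulse in closed form whose area does not grow with the winding number. The results are theoretical and assume that the potential can be shaped freely.

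## I. Introduction

Highly oblate Bose-Einstein condensates (BECs) confine superflow to a plane, where vortices can be imaged and manipulated individually. They are used to study vortex clustering and quantum turbulence [1], and their persistent currents are the basis of atomtronic circuits [2]. These studies need a reproducible initial flow. Since light can now be projected in nearly arbitrary patterns [3], it is natural to ask which flows a scalar potential can prepare, and how accurately.

Wilson *et al.* [4] spiraled a repulsive beam into a BEC over several seconds and pinned up to 11 quanta of circulation to it. The stirring speed set the mean winding number, but the outcome varied between runs and included unpinned vortices. Here we prove that, within the two-dimensional (2D) Gross-Pitaevskii equation (GPE), a suitably shaped potential prepares any winding number exactly. The final wave function is the desired stationary state itself, so no damping stage is needed.

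Several other methods produce large circulation. Stirring optimized by machine learning has given a mean winding number of 25.8 ± 0.4, and 19.6 ± 0.3 for a target of 20 [5]. Phase imprinting is faster, but its phase jump excites sound and vortices [6]. Numerically optimized imprints place about 90% of the atoms in the target state for winding numbers 1 to 3 [7], and a related scheme prepares superpositions of currents with fidelities above 90% [8]. Vortex pumps use the atomic spin [9], and winding numbers can also be changed by engineering density zeros [10]. Fast-forward methods [11] obtain an exact potential from a prescribed density, but they divide by the wave function and generally become singular at the zeros that a change of winding requires.

The closest rigorous results come from control theory. Exact control in arbitrarily short time was recently proved for nonlinear Schrödinger equations in one dimension, including the circle [12]. In two or more dimensions, the results we know of are approximate [13–15], local [16], or need infinite time [17]. Most of these works use only a few fixed potential profiles, whereas we allow the whole pattern to vary. With that freedom we obtain what is, to our knowledge, the first exact finite-time transfer between arbitrary stationary vortex states of the 2D GPE.

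Section II states the result and the idea behind it. Section III shows how to join two flows with equal winding numbers, and Sec. IV shows how to change the winding number in a ring. Section V derives the closed-form pulse. Section VI treats multiple obstacles and penetrable beams, and Sec. VII summarizes.

## II. Concept

We set $\hbar=m=1$ and describe the BEC by

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+V(\mathbf x,t)+g|\psi|^2\right]\psi,\qquad \int|\psi|^2=1. \tag{1}
$$

The atoms occupy a bounded, connected planar region $D$ with smooth walls, on which $\psi=0$. Hard obstacles are holes in $D$. Penetrable beams are part of a smooth static trap $V_0$. For a harmonic trap, the outer wall may lie as far outside the cloud as we like.

*Smooth* means infinitely differentiable up to the walls. We write $\|\cdot\|$ for the $L^2$ norm and $H^k$ for Sobolev spaces, and we use standard elliptic theory [18].

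Let $d(\mathbf x)$ be smooth, positive in $D$, and equal to the distance from the walls close to them. If $\eta$ vanishes on the walls, then

$$
\sup|\eta/d|\le C\|\eta\|_{C^1}\le C'\|\eta\|_{H^3}, \tag{2}
$$

and $\eta/d$ is smooth whenever $\eta$ is. We call $\psi$ *node-free* if $\psi/d$ has no zero in $D$ or on the walls. A node-free state has a definite winding number around each hard obstacle. Ground states are node-free with zero windings, by positivity and Hopf's boundary lemma.

A normalized state $\psi_*$ is *admissible* if it is smooth and, for some smooth real $W_*$, the functions $(-\frac12\nabla^2+W_*)^k\psi_*$ vanish on the walls for all $k\ge0$. This is the condition for $\psi_*$ to evolve smoothly in the linear potential $W_*$. Every stationary state of the GPE is admissible, with $W_*=V_0+g|\psi_*|^2$. So is every smooth normalized function that equals a multiple of a stationary state near the walls, whatever vortices it has inside.

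**Theorem.** *Let $\psi_{\rm i}$ and $\psi_{\rm f}$ be admissible, and let $g$ be any real number.*

*(a) There are a time $T$ and a smooth real potential $V$ for which the solution of Eq. (1) with $\psi(0)=\psi_{\rm i}$ satisfies $\psi(T)=\psi_{\rm f}$.*

*(b) If both states are node-free, $T>0$ may be prescribed arbitrarily, whatever their winding numbers.*

*(c) If the container may be rescaled and then restored during the sequence, $T>0$ may be prescribed for all admissible states.*

*If both states are stationary in $V_0$, then $V=V_0$ near $t=0$ and $t=T$.*

Adding a function of time to $V$ changes only the global phase. We can therefore arrange that $V\ge V_0$, so blue-detuned light is sufficient.

As in fast-forward methods [11], we first remove the nonlinearity. By a *trajectory* we mean a smooth normalized solution of

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+W(\mathbf x,t)\right]\psi \tag{3}
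$$

that vanishes on the walls, for some smooth real $W$. Every trajectory solves Eq. (1) with

$$
V=W-g|\psi|^2. \tag{4}
$$

This potential is computed in advance and involves no feedback. Solutions of Eq. (1) are unique in $H^2$ [19], so it is enough to construct a trajectory from $\psi_{\rm i}$ to $\psi_{\rm f}$.

The difficulty is that the winding number changes only when zeros cross the fluid, and a potential inferred by dividing by $\psi$ usually diverges there. We therefore separate two tasks. While zeros are present, we use a solution of Eq. (3) whose potential is already known to be smooth. That solution only has to produce the right topology. All adjustment of density and phase is done while the state is node-free, and we show next that this can be done exactly.

## III. Joining node-free flows

**Lemma 1.** *Let $\psi_0$ and $\psi_1$ be trajectories that are node-free, with equal winding numbers, on a closed time interval $I$ of any positive length. Then some node-free trajectory equals $\psi_0$ near the start of $I$ and $\psi_1$ near its end.*

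*Proof.* Write $\psi_j=A_je^{i\Theta_j}$, where $A_j=d\,|\psi_j/d|$ and $e^{i\Theta_j}$ are smooth. The windings agree, so $\Theta_1-\Theta_0$ can be chosen smooth and single valued.

Equation (3) gives $\nabla^2\psi_j=0$ on the walls. Since

$$
\mathrm{Re}\,(e^{-i\Theta_j}\nabla^2\psi_j)=\nabla^2A_j-A_j|\nabla\Theta_j|^2,
$$

we also have $\nabla^2A_j=0$ there.

Let $\lambda(t)$ rise smoothly from 0 to 1 and be constant near the ends of $I$. Set

$$
A=\frac{(1-\lambda)A_0+\lambda A_1}{\|(1-\lambda)A_0+\lambda A_1\|},\qquad
\Theta=\Theta_0+\lambda(\Theta_1-\Theta_0). \tag{5}
$$

Then $A/d>0$, and $\nabla^2A$ vanishes on the walls. Hence $\nabla^2A/A$ is smooth.

This interpolation violates the continuity equation by

$$
F=\partial_tA^2+\nabla\cdot(A^2\nabla\Theta).
$$

The function $F/A$ is smooth, and $\int F=0$ because $A$ is normalized and vanishes on the walls. We cancel $F$ with an extra phase $S$ that satisfies

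$$
-\nabla\cdot(A^2\nabla S)=F. \tag{6}
$$

Weighted Poisson equations of this kind appear in fast-forward theory [11] and in density-functional theory [20]. Here the weight vanishes at the walls, so the regularity of $S$ must be checked.

With $B=AS$, Eq. (6) becomes the regular Dirichlet problem

$$
\hat LB\equiv\left[-\nabla^2+\frac{\nabla^2A}{A}\right]B=\frac FA,\qquad B|_{\partial D}=0. \tag{7}
$$

The identity $\langle B,\hat LB\rangle=\int A^2|\nabla(B/A)|^2$ shows that $\hat L\ge0$ and that its kernel is spanned by $A$. By the Fredholm alternative and elliptic regularity, $\hat L+|A\rangle\langle A|$ is an isomorphism from $H^{k+2}\cap H_0^1$ to $H^k$ for every $k$. It depends smoothly on $t$, so

$$
B=(\hat L+|A\rangle\langle A|)^{-1}(F/A)
$$

is real and smooth in space and time. Taking the inner product with $A$ gives $\langle A,B\rangle=\int F=0$, so $B$ solves Eq. (7). Because $B$ vanishes on the walls, $S=B/A$ is smooth.

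The state $\psi=Ae^{i(\Theta+S)}$ now obeys the continuity equation. It therefore solves Eq. (3) with the real potential

$$
W=\frac{\nabla^2A}{2A}-\partial_t(\Theta+S)-\tfrac12|\nabla(\Theta+S)|^2, \tag{8}
$$

which is smooth and single valued. Near the ends of $I$ we have $F=0$, so $S=0$ and $\psi$ equals $\psi_0$ or $\psi_1$. ∎

Computing the potential takes one linear elliptic solve at each time. The density stays bounded however short $I$ is. Indeed, the squared denominator in Eq. (5) is at least $(1-\lambda)^2+\lambda^2$, so the Cauchy-Schwarz inequality gives

$$
A^2\le A_0^2+A_1^2. \tag{9}
$$

## IV. Choosing the winding number

Consider an annulus $r_1<r<r_2$ of any width, with an axisymmetric trap and $g\ge0$. For each integer $\ell\ne0$, minimizing the GPE energy over states $f(r)e^{i\ell\theta}$ gives a node-free stationary current. To reach it from the ground state, we need one trajectory that changes the winding number from 0 to $\ell$. Three linear modes are enough.

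Let $R_n(r)e^{in\theta}$ be the lowest mode of $-\frac12\nabla^2+V_0$ with angular momentum $n$, and let $E_n$ be its energy. Each $R_n$ is positive inside the annulus and has simple zeros at the walls. The ratio $\varrho=R_\ell/R_0$ is therefore smooth and lies between positive constants $\varrho_-$ and $\varrho_+$. The frequency $\omega=E_\ell-E_0$ is positive.

**Lemma 2.** *Choose any $0<t_s\le\pi/(2\omega)$, and put $\alpha=2/\varrho_-$ and $\beta=\sin(\omega t_s)/(2\varrho_+)$. With a normalizing constant $\mathcal N$, the trajectory*

$$
\psi_s=\mathcal N\left[R_0e^{-iE_0t}+R_\ell e^{-iE_\ell t}(\alpha\cos\ell\theta+i\beta\sin\ell\theta)\right] \tag{10}
$$

*is node-free with winding number $0$ at $t=-t_s$, and node-free with winding number $\ell$ at $t=0$.*

*Proof.* The modes $\pm\ell$ are degenerate, so Eq. (10) solves Eq. (3) with $W=V_0$. Dividing by $\mathcal NR_0e^{-iE_\ell t}$ leaves

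$$
e^{i\omega t}+\varrho(r)(\alpha\cos\ell\theta+i\beta\sin\ell\theta).
$$

At $t=-t_s$ the imaginary part is at most $-\frac12\sin\omega t_s$ everywhere, so there is no zero and no winding. At $t=0$ and fixed $r$, the expression runs $\ell$ times around an ellipse centered at 1. The real semiaxis is $\alpha\varrho\ge2$, so the origin lies strictly inside the ellipse at every radius. ∎

Between these two times, $|\ell|$ vortices cross the annulus together. The potential $V_0-g|\psi_s|^2$ stays smooth as they do so.

The complete sequence has three steps:

1. Use Lemma 1 to join the stationary ground state to $\psi_s$ in a short interval around $-t_s$.
2. Follow $\psi_s$.
3. Use Lemma 1 to join $\psi_s$ to the stationary current in a short interval around 0.

By continuity, $\psi_s$ is node-free on both intervals if they are short enough. Since $t_s$ is also as small as we wish, the total duration can be made less than any given $T$. Waiting in the ground state makes it equal to $T$. This proves the theorem for the generation of a ring current.

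The resulting winding number tolerates small errors. In 2D, $H^2\cap H_0^1$ is an algebra that embeds in the continuous functions. Duhamel's formula and Gronwall's inequality in this space show that $\psi(T)$ depends continuously on the initial state, on $g$, and on $V$ in the $C^2$ norm. Sufficiently small errors thus leave the winding on any fixed interior circle equal to $\ell$.

To estimate the size of the effect, let $\eta$ be the first-order change in $\psi$ caused by an initial error and a potential error $\delta V$. It obeys

$$
i\partial_t\eta=\left[-\tfrac12\nabla^2+V+2g|\psi|^2\right]\eta+g\psi^2\bar\eta+\delta V\psi .
$$

The operator in brackets is self-adjoint, so

$$
\|\eta(T)\|\le e^{\Lambda}\left(\|\eta(0)\|+\int_0^T\|\delta V\psi\|\,dt\right),\qquad
\Lambda=|g|\int_0^T\max|\psi|^2\,dt. \tag{11}
$$

By Eqs. (9) and (10), $\Lambda=O(T)$ at fixed $\ell$. An error in atom number acts as $\delta V=\delta g|\psi|^2$, so its first-order effect vanishes as $T\to0$. The cost is that faster sequences need stronger potentials.

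## V. A closed-form pulse

To see what resources a large winding number requires, we now give a pulse that needs no elliptic solve. We start with a thin ring of radius $r_0$. In the variables $x=\ell\theta$ and $\tau=\ell^2t/r_0^2$, with $W=\ell^2w/r_0^2$, Eq. (3) reads

$$
iu_\tau=-\tfrac12u_{xx}+wu. \tag{12}
$$

The task is to turn $u=1$ into $e^{ix}$. This is azimuthal Bragg scattering [21], in which a sinusoidal lattice generally loses atoms to other diffraction orders [22]. Exact controls exist in this 1D setting by Ref. [12]. The following one is explicit.

Fix $0<\kappa<\frac12$ and define

$$
s=\operatorname{sech}\kappa\tau,\quad c=-\tanh\kappa\tau,\quad p=\sqrt{\tfrac{1+c}2},\quad q=\sqrt{\tfrac{1-c}2},
$$

$$
y=x-\tau/2,\qquad J=1+2\kappa s\sin y>0.
$$

Then Eq. (12) is solved exactly by

$$
u=(p+qe^{iy})\,J^{1/2+i\kappa c}, \tag{13}
$$

$$
w=\kappa^2s^2\ln J-\frac{\kappa s}{J}\left[(1+2\kappa^2c^2)\sin y-\kappa\cos y+\kappa s\right]-\frac{\kappa^2s^2(1+4\kappa^2c^2)\cos^2y}{2J^2}. \tag{14}
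$$

To check this, write $u=Pe^G$ with $P=p+qz$, $z=e^{iy}$, and $G=(\frac12+i\kappa c)\ln J$. We have $s=2pq$ and

$$
s'=\kappa sc,\quad c'=-\kappa s^2,\quad p'=-\kappa sq/2,\quad q'=\kappa sp/2.
$$

With $\tau$ derivatives taken at fixed $x$,

$$
\begin{aligned}
iP_\tau+\tfrac12P_{xx}+P_xG_x
&=\frac{i\kappa s}{2J}\left[(pz-q)J+2qz(1+2i\kappa c)\cos y\right]\\
&=\frac{i\kappa s}{2J}\left[z-2i\kappa\big((1-c)\cos y-s\big)\right]P .
\end{aligned} \tag{15}
$$

The exact factor $P$ is what keeps the potential finite when $u$ vanishes at $\tau=0$. The remaining terms are

$$
\begin{aligned}
iG_\tau+\tfrac12(G_{xx}+G_x^2)={}&\kappa^2s^2\ln J-\frac{\kappa^2s^2(1+4\kappa^2c^2)\cos^2y}{2J^2}\\
&-\frac{\kappa s}{2J}\left[(1+4\kappa^2c^2)\sin y-2\kappa c\cos y+i\cos y\right].
\end{aligned} \tag{16}
$$

Dividing Eq. (15) by $P$ and adding Eq. (16), the imaginary parts cancel and Eq. (14) results.

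The solution tends to 1 as $\tau\to-\infty$ and to $e^{iy}$ as $\tau\to+\infty$, with corrections $O(e^{-\kappa|\tau|})$. To leading order in $\kappa$, $w=-\kappa s\sin y$ is a Rosen-Zener $\pi$ pulse [23]. The other terms remove all diffraction losses.

For $\kappa=\frac14$ we have $\frac12\le J\le\frac32$ and $\cos^2y/J^2\le\frac43$. The three terms of Eq. (14) are then bounded by $0.044s$, $0.702s$, and $0.053s$. Hence

$$
|w|\le0.8\operatorname{sech}(\tau/4),\qquad \int\max_\theta|W|\,dt\le3.2\pi \tag{17}
$$

for every $\ell$. A phase imprint instead needs a peak-to-peak area of $2\pi|\ell|$.

As an example, take $^{87}$Rb with $r_0=40\ \mu$m and $\ell=50$. The lattice period is 5.0 μm, the envelope has a full width at half maximum of 9.2 ms, and $|W|\le h\times150$ Hz. The final flow speed is 0.91 mm/s. The mean-field term in Eq. (4) must be supplied in addition, and it dominates in a dense gas.

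The pulse also works in an annulus of any width, with an error that decreases with $|\ell|$. Let

$$
U=ue^{i\gamma},\qquad \gamma=\frac{\ln(1+e^{2\kappa\tau})}{4\kappa}.
$$

Then $U$ solves Eq. (12) with potential $w-q^2/2$, and it tends to 1 and $e^{ix}$ at the two ends. Its $\tau$ derivatives are $O(e^{-\kappa|\tau|})$.

Let $f(r)$ be the GPE ground state, with chemical potential $\mu$. We give each radius its own scaled time $\tau=\ell^2t/r^2$ and set

$$
\varphi=f\,U(\ell\theta,\tau),\qquad
W=V_0+gf^2-\mu+\frac{\ell^2}{r^2}\left(w-\frac{q^2}{2}\right). \tag{18}
$$

Only the radial derivatives of $U$ fail to cancel in Eq. (3):

$$
\left(i\partial_t+\tfrac12\nabla^2-W\right)\varphi=\frac{2f}{r^2}\left(\tau^2U_{\tau\tau}+\tau U_\tau\right)-\frac{2f'}{r}\,\tau U_\tau .
$$

The right side is bounded by $C\exp[-\kappa\ell^2|t|/(2r_2^2)]$, with $C$ independent of $\ell$. Its time integral is therefore $O(\ell^{-2})$.

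For $|\ell|\ge2$, put $t_1=2r_2^2\ln|\ell|/(\kappa\ell^2)$. At the times $-t_1$ and $t_1$, $\varphi$ differs from $f$ and from $fe^{i\ell\theta}$, respectively, by $O(\ell^{-2})$. Let $\psi$ solve Eq. (3) with $\psi(-t_1)=f$. Duhamel's formula and unitarity give $\|\psi(t_1)-fe^{i\ell\theta}\|=O(\ell^{-2})$, so

$$
1-|\langle fe^{i\ell\theta},\psi(t_1)\rangle|^2=O(\ell^{-4}). \tag{19}
$$

Equation (4) transfers this estimate to the GPE. The target $fe^{i\ell\theta}$ is stationary in the trap $V_0-\ell^2/(2r^2)$, which the $q^2$ term in Eq. (18) switches on.

## VI. Extensions to multiple obstacles and penetrable beams

### A. Hard obstacles of any shape

Without rotational symmetry, we add one quantum at a time by making the phase slip along a line from an obstacle to the outer wall.

**Lemma 3.** *Fix any set of winding numbers, an obstacle $j$, and a sign. For every sufficiently small $t_s>0$, some trajectory is node-free at $t=\pm t_s$ and has the given windings at $-t_s$. Its windings at $t_s$ differ only by one unit, of the chosen sign, around obstacle $j$.*

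*Proof.* Let $\hat H=-\frac12\nabla^2$ on $D$, with ground state $\phi_0>0$ and energy $E_0$. If $v$ is smooth with zero normal derivative on the walls, then

$$
(\hat H-E_0)(\phi_0v)=-\tfrac12\phi_0\,\mathcal Dv,\qquad
\mathcal Dv=\nabla^2v+\frac{2\nabla\phi_0\cdot\nabla v}{\phi_0},
$$

and $\mathcal Dv$ is smooth.

*Initial state.* Join obstacle $j$ to the outer wall by a simple smooth arc that follows the wall normals near its ends. Near the arc, choose a transverse coordinate $\sigma$ that vanishes on it, has $\nabla\sigma\ne0$, and is constant along normals near the walls. On a thin strip $\Sigma=\{|\sigma|\le\sigma_0\}$, put $v=e^{K\sigma}-1$. For large $K$,

$$
\mathcal Dv=Ke^{K\sigma}\left(K|\nabla\sigma|^2+\mathcal D\sigma\right)>0\quad\text{on }\Sigma.
$$

Continue $v$ outside $\Sigma$ as a smooth, nonvanishing complex function of $\sigma$ that equals 1 beyond a slightly wider strip.

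Next multiply $v$ by a smooth phase factor that is constant along normals near the walls and equals 1 on $\Sigma$. This factor can have any windings. The wider strip is simply connected, so the phase of any such factor is single valued there and can be removed on $\Sigma$ with a cutoff in $\sigma$.

*Wall correction.* The function $\chi=\phi_0v$ satisfies $\chi=\nabla^2\chi=0$ on the walls. Subtract from it

$$
\tfrac1{24}\,d^4\,\zeta(d/\epsilon)\,(\nabla^4\chi)_{\rm wall},
$$

where $\zeta$ is a real cutoff equal to 1 near zero, and the last factor is evaluated at the nearest wall point. The corrected $\chi$ also has $\nabla^4\chi=0$ on the walls, so it lies in the domain of $\hat H^3$.

The correction is real on $\Sigma$. It changes $v=\chi/\phi_0$ by $O(\epsilon^3)$ and $M=-2(\hat H-E_0)\chi/\phi_0$ by $O(\epsilon)$. For small $\epsilon$, therefore:

- $v$ is real and $M>0$ on $\Sigma$;
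- $v$ has opposite signs on the two edges of $\Sigma$;
- $v$ has no zero outside $\Sigma$.

*Evolution.* The state $e^{-i\hat Ht}\chi$ is differentiable in $t$ with values in the domain of $\hat H^2$, which embeds in $H^4$. By Eq. (2),

$$
\frac{e^{-i(\hat H-E_0)t}\chi}{\phi_0}=v+\frac{it}{2}M+o(t) \tag{20}
$$

uniformly in space. For small $t\ne0$, this is close to $v\ne0$ outside $\Sigma$, and its imaginary part has the sign of $t$ on $\Sigma$. It thus has no zero.

Across $\Sigma$, expression (20) passes from near the negative real axis to near the positive one. It goes below the origin for $t<0$ and above it for $t>0$. The winding along the wall of obstacle $j$ therefore changes by one, with a sign set by the orientation of $\sigma$. The other obstacles do not meet $\Sigma$, so their windings do not change. The phase factor sets the windings at $-t_s$.

Finally, fix $t_s$, truncate the expansion of $\chi$ in eigenmodes of $\hat H$, and normalize. The truncation converges in $H^4$, uniformly in time. By Eq. (2), a sufficiently long finite sum is node-free with the same windings at $\pm t_s$, and it is a smooth trajectory. ∎

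To prove part (b), start from the linear evolution of $\psi_{\rm i}$ and end with that of $\psi_{\rm f}$. Use Lemma 3 repeatedly to bring all windings to zero and then to their final values, joining consecutive pieces by Lemma 1. There are finitely many pieces, and each is arbitrarily short. A wait in the state $\phi_0$ makes the total duration equal to $T$. ∎

### B. Penetrable beams and free vortices

When circulation is pinned by a Gaussian beam, the zeros remain inside $D$, and Lemma 1 does not apply to the target. We instead run the target backward until it is node-free. Combining approximate control, an exact step, and time reversal is a standard strategy, used in one dimension in Ref. [13]. Lemma 1 supplies the exact step in 2D.

We use the following result of Nersesyan (Ref. [13], Lemma 2.1 and Theorem 2.4 of the arXiv version), written in our units.

*Let $D$ be a bounded smooth domain and $W_*$ a smooth real potential, and let $\phi_*$ be the Dirichlet ground state of $\hat H_*=-\frac12\nabla^2+W_*$. There is a smooth real $Q(\mathbf x)$ with the following property. For every normalized state in the domain of all powers of $\hat H_*$ and every $\epsilon>0$, there are $T_1>0$ and a real $a\in C_c^\infty(0,T_1)$ such that evolution under $\hat H_*+a(t)Q$ gives $\|\psi(T_1)-\phi_*\|_{H^3}<\epsilon$. The solution is continuous in every $H^k$, and hence smooth.*

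Apply this to $\psi_{\rm i}$. By Eq. (2), we can choose $\epsilon$ so that $|\psi(T_1)/\phi_*-1|<\frac12$ up to the walls. The trajectory is then node-free with zero windings on an interval around $T_1$.

Apply it also to $\bar\psi_{\rm f}$, and call the resulting trajectory $\phi(t)$. Since the potential is real, $\bar\phi(T-t)$ is a trajectory. It ends exactly at $\psi_{\rm f}$, and it is node-free with zero windings on an earlier interval.

Choose $T$ so that the two node-free intervals overlap, and join the trajectories by Lemma 1. This proves part (a). No limit $\epsilon\to0$ is taken, because the joining step removes the remaining difference exactly.

For part (c), let $\phi(\mathbf x,t')$ be the trajectory from part (a), with potential $W$ and duration $T_0$. The scaling transformation [24]

$$
\psi(\mathbf x,t)=\frac1b\,e^{i\dot b|\mathbf x|^2/2b}\,\phi(\mathbf x/b,t'),\qquad t'=\int_0^tb^{-2}\,dt
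$$

solves Eq. (3) in the container $b(t)D$, with potential $b^{-2}W(\mathbf x/b,t')-\ddot b|\mathbf x|^2/(2b)$. Choose a smooth $b>0$ that equals 1 near both ends and satisfies $\int_0^Tb^{-2}dt=T_0$. This proves part (c). Beauchard and Pozzoli used scaling in the same way to shorten approximate controls (see Ref. [14]).

In every construction, the trajectory near each end is the linear evolution of the end state in its potential $W_*$. For a stationary state, Eq. (4) then gives $V=V_0$. This completes the proof of the theorem. ∎

For the geometry of Ref. [4], take $D$ to be a large disk and

$$
V_0=\tfrac12\omega_r^2r^2+U_0e^{-2r^2/w_0^2}.
$$

The theorem converts the ground state exactly into the pinned state $f_\ell(r)e^{i\ell\theta}$, for every $\ell$. With several beams, it gives every stationary arrangement of pinned circulation, including those of mixed sign. It also gives any finite cluster of free vortices, since zeros with chosen positions and charges can be inserted into a smooth state that matches a stationary state of the same total charge near the wall.

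## VII. Conclusion

We have proved that a smooth scalar potential can prepare every stationary circulation state of a confined 2D condensate exactly, at any interaction strength. Around hard obstacles, the winding numbers and the duration can be chosen freely. In a ring, the sequence consists of a three-mode solution and two linear reshaping steps. Penetrable beams and free vortex clusters are covered as well, although that part of the proof gives no explicit control and no bound on the duration when the walls are fixed.

These are statements about the zero-temperature GPE, and we report no experiment or simulation. They do not raise the largest winding number that a given trap can hold against perturbations [25], but they show that every stable winding number can be reached. Optical resolution and power will limit the speed in practice, and Eq. (11) guarantees low sensitivity only when the accumulated mean-field phase $\Lambda$ is modest. A weakly interacting ring driven by the pulse of Sec. V is therefore the most direct experimental test.
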